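\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
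\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Lo}{L_{\omega_1\omega}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical points beyond $\aleph_2$]{Critical points beyond $\aleph_2$ between finitely generated varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\Conc A$ for the semilattice of compact congruences of an algebra~$A$. The \emph{critical point} between varieties $\cV$ and $\cW$ is the least size of a semilattice $\Conc A$, with $A\in\cV$, that is not representable in this way in~$\cW$. Gillibert bounded it by $\aleph_{d-1}$ whenever there is a diagram $\vec A$ of finite algebras of $\cV$, indexed by a finite lattice of order-dimension $d$, such that $\Conc\circ\vec A$ has no partial lifting in~$\cW$.

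We prove that this bound is attained for every $d\ge2$, by finitely generated varieties of finite similarity type, and that it becomes false with liftings in place of partial liftings. This disproves the conjecture that such critical points are at most $\aleph_2$.

We also determine all uncountable critical points. For countable similarity types, they are exactly the uncountable cardinals at which some sentence of $\Lo$ ceases to have models, and all of them occur between locally finite arithmetical varieties. For finitely generated varieties of finite type, the same description holds with $\omega$-logic in place of $\Lo$. The optimal upper bounds are $\beth_{\omega_1}$ and $\beth_{\CK}$, respectively.
\end{abstract}
\maketitle

\section{Introduction}

The finitely generated congruences of an algebra $A$ form a $(\vee,0)$-semilattice $\Conc A$, which determines the congruence lattice $\Con A$. An algebra $B$ is a \emph{lifting} of a semilattice $S$ if $\Conc B\cong S$. As $\Conc$ is a functor, liftings of diagrams are defined in the same way. For a variety $\cV$, let $\Conc\cV$ be the class of semilattices with a lifting in~$\cV$. The \emph{critical point} $\crit(\cV;\cW)$ is the least cardinality of a member of $\Conc\cV$ outside $\Conc\cW$, and it is $\infty$ if there is no such member.

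Upper bounds for critical points usually come from diagrams. Let $\cV$ and $\cW$ have finite similarity types, and let $\vec A$ be a diagram of finite algebras of $\cV$, indexed by a finite lattice of order-dimension $d>0$. If $\Conc\circ\vec A$ has no lifting in $\cW$, then $\crit(\cV;\cW)\le\aleph_d$ (cf.~\cite{G1}). The main result of \cite{G3} gains one aleph, by means of \emph{partial liftings}, which are diagrams of partial algebras with semilattice-valued distances.

\begin{theorem}[Gillibert \cite{G3}]\label{T:G}
With the notation above, if $\Conc\circ\vec A$ has no partial lifting in $\cW$, then $\crit(\cV;\cW)\le\aleph_{d-1}$.
\end{theorem}

That paper leaves open whether a diagram can have a partial lifting and no lifting. It was also unknown whether the dependence on $d$ is real. The values $\aleph_1$ and $\aleph_2$ occur between varieties of lattices \cite{G1,P1,P2}, but no larger cardinal was known to be a critical point for countable similarity types.

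Later work pointed to $\aleph_2$ as a universal bound. Gillibert proved that $\crit(\cV;\cW)$ is at most $\aleph_2$ or equal to $\infty$ in each of the following cases.
\begin{itemize}
\item $\cV$ and $\cW$ are varieties of lattices, and every simple member of $\cW$ has a prime interval \cite{G4}.
\item $\cV$ and $\cW$ are locally finite, and for each finite $A\in\cV$ the liftings of $\Conc A$ in $\cW$ are finite and fall into finitely many isomorphism classes \cite{G5}. This covers every finitely generated $\cW$ of finite type that omits the tame congruence theory types $\mathbf 1$ and $\mathbf 5$.
\end{itemize}
The \emph{critical point conjecture}, which goes back to T\r{u}ma and Wehrung \cite[Problem~5]{TW}, asks in its general form for the same conclusion for all finitely generated varieties (cf.~\cite[Problem~3]{GW} and the introduction of \cite{G5}).

Our first result disproves the conjecture and settles both questions about Theorem~\ref{T:G}. Throughout, $\cV_0$ is a fixed variety of finite similarity type, generated by an algebra with $24$ elements (cf. Definition~\ref{D:V0}).

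\begin{theorem}\label{T:sharp}
For each integer $d\ge1$ there is a finitely generated variety $\cW$ of finite similarity type such that the following statements hold.
\begin{enumerate}
\item $\crit(\cV_0;\cW)=\aleph_d$.
\item There is a diagram $\vec A$ of finite algebras of $\cV_0$, indexed by a finite lattice of order-dimension $d+1$, such that $\Conc\circ\vec A$ has no partial lifting in~$\cW$.
\item There is a diagram $\vec A$ of finite algebras of $\cV_0$, indexed by $\{0,1\}^d$, such that $\Conc\circ\vec A$ has a partial lifting in $\cW$ but no lifting in~$\cW$.
\end{enumerate}
\end{theorem}

Thus the bound of Theorem~\ref{T:G} is optimal in every dimension at least two, and the bound $\aleph_d$ for liftings is optimal in every dimension.

We go on to find all the uncountable values. The \emph{threshold} of a class of structures is the least infinite cardinal $\kappa$ such that no member has cardinality $\ge\kappa$, or $\infty$ if there is no such~$\kappa$. The threshold $\thr\varphi$ of a sentence $\varphi$ is that of its class of models. An \emph{$\omega$-sentence} is a first-order sentence with a unary symbol $\Nat$ and a binary symbol $S$, for which only the models with $(\Nat,S)$ isomorphic to $(\omega,\text{successor})$ are admitted.

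\begin{theorem}\label{T:count}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is the critical point between two varieties of countable similarity type.
\item $\kappa=\crit(\cV_0;\cW)$ for a finitely generated variety $\cW$ of countable type.
\item $\kappa$ is the critical point between two locally finite arithmetical varieties of finite type.
\item $\kappa$ is the threshold of a sentence of $\Lo$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:fin}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is the critical point between two varieties of finite type with recursively enumerable equational theories.
\item $\kappa=\crit(\cV_0;\cW)$ for a finitely generated variety $\cW$ of finite type.
\item $\kappa$ is the threshold of an $\omega$-sentence.
\end{enumerate}
\end{theorem}

For example, $\aleph_3$, $\aleph_\omega$, and $(2^{\aleph_0})^+$ are critical points between finitely generated varieties of finite type. The optimal general bounds are given in Corollary~\ref{C:bounds}. The varieties of Theorem~\ref{T:sharp} have a semilattice term, so they omit type~$\mathbf 1$. Hence type $\mathbf 5$ cannot be allowed in the result of \cite{G5} quoted above, and by Theorem~\ref{T:count}(3) finite generation cannot be weakened to local finiteness. We do not decide whether $\aleph_2$ is the bound for arbitrary varieties of lattices.

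The idea of the proofs is as follows. We attach a variety $\cW$ to a class of relational structures defined by a connectivity condition. In $\cV_0$ there is an algebra whose join-irreducible compact congruences form a poset with four levels, one of size $\kappa$ and the others of size one. In any lifting in $\cW$, the top level carries a structure~$M$, the second level forces $M$ to have at least $\kappa$ elements, and the third forces $M$ to be connected. Conversely, a connected structure of size $\kappa$ can be used to lift the compact congruence semilattice of every algebra of $\cV_0$ of size at most~$\kappa$.

The use of flat algebras to place large structures in finitely generated varieties is due to McKenzie \cite{Mc}; see also Willard \cite{Wi} and Jackson \cite{Ja}. The lemmas of Section~\ref{S:flat} are variants of facts from that theory. The logical reductions in Section~\ref{S:sys} use standard methods (cf.~\cite{Ke}), and Section~\ref{S:diag} uses Kuratowski's characterization of the alephs~\cite{Ku}.

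\section{Basic concepts}

``Countable'' means ``at most countable''. We write $\Theta_A(x,y)$ for the congruence generated by $(x,y)$, $\Var\cK$ for the variety generated by $\cK$, and $F_\cV(\kappa)$ for the free algebra of $\cV$ on $\kappa$ generators. Relational structures are nonempty, and relation symbols have positive arity.

\begin{lemma}\label{L:free}
Let $\cV$ and $\cW$ be varieties of countable type, and let $\kappa$ be an infinite cardinal. Then $\crit(\cV;\cW)>\kappa$ if and only if $\Conc F_\cV(\kappa)$ has a lifting in~$\cW$. The lifting can then be chosen of cardinality at most~$\kappa$.
\end{lemma}

\begin{proof}
An algebra $A$ of countable type with $\card\Conc A\le\kappa$ has a subalgebra of cardinality at most $\kappa$ with the same compact congruence semilattice. To obtain it, take generators for all compact congruences, and close under the operations and under witnesses for the containments between them (cf.~\cite[Lemma~3.6]{G1}). This proves the last statement. It also shows that every member of $\Conc\cV$ of size at most $\kappa$ is lifted by a quotient of $F=F_\cV(\kappa)$. If $\Conc F\cong\Conc B$, then $\Con F\cong\Con B$, so each quotient of $F$ has the same congruence lattice as a quotient of~$B$. The converse holds as $\card\Conc F\le\kappa$.
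\end{proof}

It is convenient to describe our algebras with finitely many sorts, each having a constant~$0$. We write $A_s$ for the component of $A$ of sort~$s$. The following passage to ordinary algebras is classical (cf.~\cite{MRS}).

Given $x\in A_s$, let $\iota(x)\in\prod_rA_r$ have coordinate $x$ at $s$ and $0$ elsewhere. Let $A^\#$ be the set $\prod_rA_r$ with the following operations. The \emph{diagonal} operation has one argument for each sort $s$, and takes its $s$-th coordinate from that argument. For each operation $f\colon A_{s_1}\times\dots\times A_{s_n}\to A_s$ there is an operation
\[
f^\#(x^1,\dots,x^n)=\iota\bigl(f(x^1_{s_1},\dots,x^n_{s_n})\bigr).
\]
A set closed under the diagonal operation is the product of its projections, and $\#$ commutes with products and ultraproducts. Hence the subalgebras, congruences, and homomorphisms of the algebras $A^\#$ are exactly the products of the many-sorted ones. So $\Con A^\#\cong\Con A$, and the variety generated by $\{A^\#\mid A\in\cK\}$ consists, up to isomorphism, of the $B^\#$ with $B\in\Var\cK$. Finite type, finite generation, and local finiteness are preserved. A choice of one $n$-ary term within each sort gives a term of $A^\#$ acting coordinatewise.

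We identify $A$ with $A^\#$, and many-sorted varieties with the corresponding ordinary ones, except at the end of Section~\ref{S:diag}.

A \emph{basic translation} is a map obtained from a basic operation by fixing all arguments but one. A \emph{translation} is a composite of zero or more basic translations. A family of equivalence relations, one on each sort, is a congruence if and only if it is preserved by the basic translations.

\section{Flat algebras}\label{S:flat}

In this section each sort has a binary operation~$\wedge$.

\begin{definition}
An algebra is \emph{flat} if $x\wedge x=x$ and $x\wedge y=0$ for all distinct $x,y$ of the same sort, and every operation takes the value $0$ when one of its arguments is~$0$.

Let $B$ be flat, and let $B^+$ be its set of nonzero elements. For $x,y\in B^+$, write $x\preceq y$ if $x=p(y)$ for some translation~$p$. Let $\Pi(B)$ be the poset associated with this preorder.
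\end{definition}

Each sort of a flat algebra is a meet-semilattice, whose order we denote by~$\le$. To define a flat algebra it suffices to give its nonzero elements and the values of the operations on them.

\begin{lemma}\label{L:con}
Let $B$ be flat. The map $\theta\mapsto\{x\in B^+\mid x\mathrel\theta0\}$ is an isomorphism from $\Con B$ onto the lattice of lower subsets of $(B^+,\preceq)$. In particular, the join-irreducible elements of $\Conc B$ are the $\Theta_B(x,0)$ with $x\in B^+$, and they form a poset isomorphic to $\Pi(B)$.
\end{lemma}

\begin{proof}
If $x\mathrel\theta y$ with $x\ne y$, then $x=x\wedge x\mathrel\theta x\wedge y=0$. So $\theta$ is determined by the given set, which is a lower subset because translations preserve~$0$. For the same reason, identifying a lower subset with $0$ gives a congruence.
\end{proof}

\begin{lemma}\label{L:si}
Every subdirectly irreducible member $B$ of a variety generated by flat algebras is flat.
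\end{lemma}

\begin{proof}
Each sort of $B$ is a semilattice with least element $0$, and $0$ is absorbing for all operations, since these are equational conditions. The least nonzero congruence of $B$ contains a pair $a<b$, in some sort~$s$. For $x,y$ of the same sort, put $x\sim y$ if
\[
b\le p(x)\Longleftrightarrow b\le p(y),\quad\text{for all translations $p$ from that sort to~$s$}.
\]
This is a congruence that separates $a$ and $b$, so it is the identity.

Let $0\ne x\le y$. As $x\not\sim0$, there is a translation $p$ with $b\le p(x)$. Let $q$ be any translation from the sort of $x$ to~$s$. The inequalities
\[
p(x\wedge y)\wedge q(y)\le q(x\wedge y)\le q(y)
\]
hold in flat algebras for all values of $x$, $y$, and the parameters, because $x\wedge y$ is either $0$ or~$y$ there. So they hold in $B$, and $b\le q(x)$ is equivalent to $b\le q(y)$. Hence $x=y$. Thus every nonzero element is maximal, and $B$ is flat.
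\end{proof}

\begin{lemma}\label{L:mem}
Let $B$ and $G_i$, for $i$ in a nonempty set $I$, be flat. Let $h_i\colon B^+\to G_i^+$ be maps preserving the sorts. Assume the following, for every operation $f$ and every tuple $\vec b$ of $B^+$ of the appropriate sorts.
\begin{enumerate}
\item If $f(\vec b)\ne0$, then $f(h_i(\vec b))=h_i(f(\vec b))$ for all~$i$.
\item If $f(\vec b)=0$, then $f(h_i(\vec b))=0$ for some~$i$.
\end{enumerate}
Then $B\in\Var\{G_i\mid i\in I\}$.
\end{lemma}

\begin{proof}
The map $h=(h_i)_{i\in I}$ is one-to-one, by (2) applied to~$\wedge$. Let $Z$ be the set of elements of $\prod_iG_i$ with at least one zero coordinate. Then $h(B^+)\cup Z$ is a subalgebra. The map that sends $h(b)$ to $b$ and $Z$ to $0$ is a homomorphism from it onto~$B$.
\end{proof}

\section{Systems}\label{S:sys}

We put the sentences of Theorems~\ref{T:count} and~\ref{T:fin} into a form that can be encoded in a variety.

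\begin{definition}
A \emph{system} $\Sigma=(\tau,k,\cE,\cF)$ consists of:
\begin{itemize}
\item a finite relational signature $\tau$ and an integer $k\ge1$;
\item a finite set $\cE$ of formulas $\eps(\vec x,\vec x',\vec w)$, where $\vec x$ and $\vec x'$ have length $k$, which is closed under the exchange of $\vec x$ and $\vec x'$;
\item a countable set $\cF$ of formulas $\eta(\vec w)$.
\end{itemize}
All these formulas are required to be finite nonempty conjunctions of atomic formulas, equalities included. The system is \emph{finite} if $\cF$ is finite.

The \emph{graph} of a $\tau$-structure $M$ has vertex set $M^k$, with $\vec x$ and $\vec x'$ adjacent if $M\models\eps(\vec x,\vec x',\vec w)$ for some $\eps\in\cE$ and some~$\vec w$. We call $M$ a \emph{solution} of $\Sigma$ if its graph is connected and no formula of $\cF$ is satisfied by a tuple of~$M$. We denote by $\thr\Sigma$ the threshold of the class of solutions.
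\end{definition}

\begin{lemma}\label{L:normal}
Let $\sigma$ be a first-order sentence in a finite relational signature $\tau_0$ with a $2l$-ary symbol~$E$. Let $\cF_0$ be a countable set of conjunctions of atomic formulas. Let $\cK$ be the class of models $M$ of $\sigma$ such that no tuple satisfies a formula of $\cF_0$ and the undirected graph defined by $E$ on $M^l$ is connected.

There is a system $\Sigma$, finite if $\cF_0$ is finite, with $\tau\supseteq\tau_0$ and $k\ge l$, such that:
\begin{enumerate}
\item a $\tau_0$-structure with at least two elements belongs to $\cK$ if and only if it expands to a solution of $\Sigma$;
\item if two vertices of the graph of a $\tau$-structure are adjacent, then their restrictions to the first $l$ coordinates are equal or $E$-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
By Skolem's normal form, after adding finitely many relation symbols, the models of $\sigma$ are the reducts of the models of a sentence $\forall\vec x\,\exists\vec y\,\psi(\vec x,\vec y)$ with $\psi$ quantifier-free. We may assume that the length $k$ of $\vec x$ is at least $l$, and that negations in $\psi$ apply only to atomic formulas.

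For each relation symbol $R$, and for equality, add a symbol~$\overline R$. Let $\cF$ consist of $\cF_0$ and the formulas $R(\vec w)\wedge\overline R(\vec w)$. Let $\psi^+$ be obtained from $\psi$ by replacing each $\neg R$ with~$\overline R$. Write $\vec x_0$ for the first $l$ entries of~$\vec x$. Put the formula
\[
\psi^+(\vec x,\vec y)\wedge\psi^+(\vec x',\vec y')\wedge
\bigl(\vec x_0=\vec x'_0\ \vee\ E(\vec x_0,\vec x'_0)\ \vee\ E(\vec x'_0,\vec x_0)\bigr)
\]
in disjunctive normal form. Let $\cE$ consist of its disjuncts, with $\vec w=(\vec y,\vec y')$, and of the formulas obtained from them by exchanging $\vec x$ and $\vec x'$. Then (2) holds.

A member of $\cK$ expands to a solution, with $\overline R$ the complement of~$R$. Conversely, in a solution with at least two elements every vertex lies on an edge, so $\forall\vec x\,\exists\vec y\,\psi^+$ holds. As $R$ and $\overline R$ are disjoint, $\psi^+$ implies $\psi$, so $\sigma$ holds. The graph defined by $E$ is connected by~(2).
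\end{proof}

\begin{definition}
A \emph{specification} is a pair $(\sigma,\fN)$. Here $\fN=(\omega,S,P_1,\dots,P_r)$ is a relational structure with $S$ the successor relation, and $\sigma$ is a first-order sentence in a finite relational signature containing $S,P_1,\dots,P_r$ and a unary symbol $\Nat$. A \emph{model} of the specification is a model of $\sigma$ in which the structure induced on $\Nat$ is isomorphic to~$\fN$.
\end{definition}

An $\omega$-sentence is thus a specification with $r=0$. We freely use functions, as abbreviations for their graphs.

\begin{lemma}\label{L:spec}
The following statements hold.
\begin{enumerate}
\item Every specification has the same threshold as some system, which is finite if $r=0$.
\item A specification whose relations $P_i$ are arithmetical has the same threshold as some $\omega$-sentence.
\item Every sentence $\varphi$ of $\Lo$ has the same threshold as some specification, whose relations $P_i$ describe the syntax of~$\varphi$.
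\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add to $\sigma$ an axiom stating that $S$ induces a one-to-one map from $\Nat$ to $\Nat$ whose range misses exactly one element~$o$. Add symbols for $\{o\}$ and for the complements $\overline P_i$. Define $E(x,y)$ to hold if $x,y\in\Nat$ and $S(x,y)$, or if neither $x$ nor $y$ lies in $\Nat\setminus\{o\}$. Then $E$ is connected exactly when $(\Nat,S)\cong(\omega,S)$.

For each $i$ and each tuple $(a_1,\dots,a_m)$ of integers outside $P_i$, put in $\cF_0$ the conjunction stating that $w_0,\dots,w_{\max a_j}$ are the first elements of $\Nat$, in order, and that $P_i(w_{a_1},\dots,w_{a_m})$ holds. Do the same with $\overline P_i$ for the tuples in~$P_i$. Now apply Lemma~\ref{L:normal}.

(2) Add addition and multiplication on $\Nat$, with their recursion equations, and first-order definitions of the~$P_i$.

(3) We may assume that $\varphi$ has a relational signature and is built with $\neg$, countable conjunctions, and $\exists$, from variables $v_0,v_1,\dots$. Number its subformulas by integers. Let the $P_i$ be the following relations:
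\begin{itemize}
\item $a$ is $\varphi$; \ $a$ is $\neg b$; \ $a$ is $\exists v_i\,b$; \ $a$ is $v_i=v_j$;
\item $a$ is a conjunction; \ $b$ is a conjunct of $a$;
\item $a$ and $b$ are atomic with the same relation symbol; \ $v_i$ is the $j$-th argument of the atomic formula~$a$.
\end{itemize}
The sentence $\sigma$ uses a function $\val(s,i)$ and a relation $\Sat(a,s)$, with $s$ arbitrary and $i,a\in\Nat$. We think of $s$ as the assignment $v_i\mapsto\val(s,i)$. The sentence states that:
\begin{itemize}
\item any assignment can be changed at any one variable to any value;
\item $\Sat$ obeys Tarski's clauses for equality, negation, conjunction, and $\exists$;
\item $\Sat(a,s)\Leftrightarrow\Sat(b,s')$ whenever $a,b$ are atomic with the same relation symbol, and the arguments of $a$ under $s$ equal those of $b$ under $s'$;
\item $\Sat(\varphi,s)$ holds for all~$s$.
\end{itemize}
An infinite model of $\varphi$ yields a model of the specification with the same universe, by letting its elements enumerate the eventually constant assignments. Conversely, in a model of the specification, interpret each relation symbol of $\varphi$ by the tuples that $\Sat$ declares true. By induction on subformulas, $\Sat$ is then the satisfaction relation, so $\varphi$ holds.
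\end{proof}

\section{Finitely generated varieties}\label{S:fg}

In this section there are four sorts, ordered as $\sN>\sU>\sC>\sT$. Each has its operations $\wedge$ and~$0$.

\begin{definition}\label{D:V0}
For a nonempty set $J$, let $\bA(J)$ be the flat algebra whose nonzero elements are the elements of $J$ in sort $\sU$, and one element $1$ in each other sort. Its additional operations are:
\begin{itemize}
\item the constant $1$ of sort $\sN$;
\item a product $\sN\times\sU\to\sU$, with $1\cdot j=j$;
\item maps $\alpha\colon\sN\to\sC$, $\beta\colon\sU\to\sC$, and $\gamma\colon\sC\to\sT$, sending every nonzero element to~$1$.
\end{itemize}
We put $\cV_0=\Var\bA(\{1,2\})$.
\end{definition}

The ordinary algebra $\bA(\{1,2\})^\#$ has $2\cdot3\cdot2\cdot2=24$ elements. Lemma~\ref{L:mem}, applied to all maps $J\to\{1,2\}$, shows that $\bA(J)\in\cV_0$. The poset $\Pi(\bA(J))$ is given by
\begin{equation}\label{E:poset}
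1_\sT\prec1_\sC\prec j\prec1_\sN\qquad(j\in J),
\end{equation}
with $J$ an antichain. So $\bA(J)$ is subdirectly irreducible, and $\card\Conc\bA(J)=\card J$ for infinite~$J$.

We now fix a system $\Sigma=(\tau,k,\cE,\cF)$.

\begin{definition}\label{D:W}
Let $M$ be any $\tau$-structure, let $J$ be a nonempty set, and let $\pi$ be a partial map from $M$ to~$J$. The flat algebra $\bB(M,J,\pi)$ has, as nonzero elements of sorts $\sN,\sU,\sC,\sT$, the sets
\[
M,\qquad J,\qquad M^k\cup\{*\},\qquad\{1\},
\]
respectively. Its additional operations are listed below. The letters $x,x',w$ denote elements of $M$, and $u,y$ denote nonzero elements of sorts $\sU,\sC$. The value is $0$ in all the cases that are not listed.
\begin{align*}
x\rhd x'&=x' &&\text{in sort $\sN$},\\
\pi(x)& &&\text{in sort $\sU$, if $x$ is in the domain of $\pi$},\\
u\rhd y&=y &&\text{in sort $\sC$},\\
c(\vec x)&=\vec x &&\text{in sort $\sC$},\\
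e_\eps(y,\vec x,\vec x',\vec w)&=\vec x' &&\text{in sort $\sC$, if $y=\vec x$ and $M\models\eps(\vec x,\vec x',\vec w)$},\\
a_\eta(\vec w)&=* &&\text{in sort $\sC$, if $M\models\eta(\vec w)$},\\
t(y)&=1 &&\text{in sort $\sT$},\\
t_R(\vec w)&=1 &&\text{in sort $\sT$, if $M\models R(\vec w)$}.
\end{align*}
Here $\eps\in\cE$, $\eta\in\cF$, and $R\in\tau$. We denote by $\cW_\Sigma$ the variety generated by all the algebras $\bB(M,J,\pi)$, which we call its \emph{generators}.
\end{definition}

The similarity type of $\cW_\Sigma$ is countable, and it is finite if $\Sigma$ is finite.

\begin{lemma}\label{L:fg}
The variety $\cW_\Sigma$ is finitely generated.
\end{lemma}

\begin{proof}
Let $r\ge2$ bound the arities in~$\tau$. We show that the generators with $\card M\le r+1$ and $\card J\le2$ suffice. There are finitely many of them up to isomorphism.

Given $\bB(M,J,\pi)$, consider the following pairs of quotient maps $h\colon M\to M'$ and $h\colon J\to J'$.
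\begin{enumerate}
\item[(a)] For $X\subseteq M$ with $\card X\le r$, identify all elements of $M\setminus X$, and identify all elements of~$J$.
\item[(b)] For $j\in J$, partition $M$ into $\pi^{-1}(j)$ and its complement, and partition $J$ into $\{j\}$ and its complement. Discard any empty block.
\end{enumerate}
Endow $M'$ with the images of the relations of~$M$. Put $\pi'(h(m))=h(\pi(m))$ for $m$ in the domain of $\pi$; this is well defined in both cases. Extend $h$ coordinatewise to $M^k$, and let it fix $*$ and~$1$. The resulting maps to $\bB(M',J',\pi')$ satisfy Lemma~\ref{L:mem}(1), since they preserve conjunctions of atomic formulas.

If an operation vanishes on nonzero arguments, it is for one of these reasons: two elements of $J$ differ, two elements of $M$ differ, $*$ differs from a tuple, some $\pi(m)$ is undefined, or a relation fails on some tuple. The first reason persists under a map of kind~(b). Each of the others persists under a map of kind (a), with $X$ containing the elements of $M$ involved. So Lemma~\ref{L:mem}(2) holds.
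\end{proof}

\begin{proposition}\label{P:lift}
Let $A$ be a subalgebra of a power $\bA(\{1,2\})^I$, with $I$ nonempty. If $\Sigma$ has a solution $M$ with $\card M\ge\card A_\sU$, then $\Con A\cong\Con B$ for some $B\in\cW_\Sigma$.
\end{proposition}

\begin{proof}
View the elements of $A$ of sorts $\sN,\sC,\sT$ as subsets of~$I$. Then
\[
I\in A_\sN\subseteq A_\sC\subseteq A_\sT,
\]
and $\alpha$ and $\gamma$ are the inclusion maps. Fix a surjection $\nu\colon M\to A_\sU$. For $i\in I$, let $\pi_i(m)$ be the $i$-th coordinate of $\nu(m)$ if this is nonzero, and let it be undefined otherwise.

We work in the product of the algebras $\bB(M,\{1,2\},\pi_i)$, for $i\in I$. For $s\subseteq I$, let $s\otimes x$ be the vector equal to $x$ on $s$ and to $0$ elsewhere. We call $s$ its \emph{coefficient} and $x$ its \emph{label}. Put
\begin{align*}
B_\sN&=\{s\otimes m\mid s\in A_\sN,\ m\in M\}, & B_\sU&=A_\sU,\\
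B_\sC&=\{s\otimes\vec m\mid s\in A_\sC,\ \vec m\in M^k\}, & B_\sT&=A_\sT.
\end{align*}
Elements of sorts $\sU$ and $\sT$ are regarded as their own coefficients. We have
\[
\pi(s\otimes m)=s\cdot\nu(m),\qquad u\rhd(s\otimes\vec m)=(\beta(u)\cap s)\otimes\vec m.
\]
Each $a_\eta$ vanishes, since $M$ is a solution. The meets in sorts $\sU$ and $\sT$ are those of~$A$. Every other operation of positive arity either vanishes or returns an element whose coefficient is the intersection of the coefficients of the arguments. Which case occurs, and the label of the result, depend only on the labels of the arguments.

Hence $B$ is a subalgebra, so $B\in\cW_\Sigma$. Moreover, once the labels are fixed, each operation acts on coefficients as a polynomial of $A$ for which $0$ is absorbing.

Given $\theta\in\Con A$, let $\widehat\theta$ agree with $\theta$ on the sorts $\sU$ and~$\sT$. On the sorts $\sN$ and $\sC$, let it relate $s\otimes x$ and $s'\otimes x'$ if
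\[
(x=x'\text{ and }s\mathrel\theta s')\quad\text{or}\quad(s\mathrel\theta0\text{ and }s'\mathrel\theta0).
\]
This does not depend on the label given to the zero vector, and it is an equivalence relation. By the previous paragraph it is a congruence of~$B$. The map $\theta\mapsto\widehat\theta$ is an order-embedding. It remains to prove that it is onto.

Let $\psi\in\Con B$. Let $\theta$ agree with $\psi$ on $\sU$ and~$\sT$. On $\sN$ and $\sC$, put $s\mathrel\theta s'$ if $s\otimes x\mathrel\psi s'\otimes x$. This condition does not depend on the label~$x$. In sort $\sN$ this follows from
\[
(s\otimes m)\rhd(I\otimes m')=s\otimes m'.
\]
In sort $\sC$ it follows from the connectivity of the graph of $M$. Indeed, if $M\models\eps(\vec x,\vec x',\vec w)$, then the translation of $e_\eps$ whose parameters have coefficient $I$ and labels $\vec x,\vec x',\vec w$ sends $s\otimes\vec x$ to $s\otimes\vec x'$, for every~$s$.

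The equivalence $\theta$ is compatible with the meets. It is compatible with $\alpha$, $\beta$, and $\gamma$, because
\[
c(s\otimes m,\dots,s\otimes m)=\alpha(s)\otimes(m,\dots,m),\quad
u\rhd(I\otimes\vec m)=\beta(u)\otimes\vec m,\quad
t(s\otimes\vec m)=\gamma(s).
\]
It is compatible with $s\cdot u$ as a function of $s$, because $s\cdot u=\pi(s\otimes m)$ for any $m$ with $\nu(m)=u$. Finally, if $u\mathrel\theta u'$, then
\[
s\cdot u=(s\cdot u)\wedge u\ \mathrel\theta\ (s\cdot u)\wedge u'=(s\cdot u')\wedge u\ \mathrel\theta\ (s\cdot u')\wedge u'=s\cdot u'.
\]
So $\theta\in\Con A$. If $s\otimes x\mathrel\psi s'\otimes x'$ with $x\ne x'$, then both elements are $\psi$-related to their meet, which is~$0$. Therefore $\psi=\widehat\theta$.
\end{proof}

We now turn to arbitrary liftings in $\cW_\Sigma$.

\begin{lemma}\label{L:levels}
Let $B\in\cW_\Sigma$ be flat, and let $x\preceq y$ in $B^+$. Then the sort of $x$ is at most that of~$y$. If the two sorts are equal, then $y\preceq x$. If both are $\sU$, or both are $\sT$, then $x=y$.
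\end{lemma}

\begin{proof}
The sort of the value of an operation is at most the sort of each argument. This gives the first statement. It also reduces the others to the case $x=p(y)$, where $p$ is a basic translation from a sort to itself.

If $p$ is a meet, or has the form $z\mapsto b\rhd z$, then $p(y)\le y$, so $x=y$. Only meets occur in the sorts $\sU$ and~$\sT$. Two cases remain.
\begin{itemize}
\item If $p(z)=z\rhd b$ in sort $\sN$, put $q(z)=z\rhd y$.
\item If $p(z)=e_\eps(z,\vec m,\vec m',\vec w)$, put $q(z)=e_{\eps'}(z,\vec m',\vec m,\vec w)$, where $\eps'$ is obtained from $\eps$ by the exchange of variables.
\end{itemize}
In both cases, $qp(y)\le y$ and $pqp(y)=p(y)$ hold identically in the generators, hence in~$B$. So $q(x)$ is nonzero, and therefore equal to~$y$.
\end{proof}

\begin{proposition}\label{P:extract}
Let $J$ be a nonempty set, let $B\in\cW_\Sigma$, and let $\chi\colon\Conc\bA(J)\to\Conc B$ be an isomorphism. Then $B$ is flat. Let $M$ be the set $B_\sN\setminus\{0\}$, with the relations defined by $t_R(\vec w)\ne0$. The following statements hold.
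\begin{enumerate}
\item An element $x\in B^+$ belongs to $M$ if and only if $\Theta_B(x,0)$ is the largest congruence. For $j\in J$, there is a unique $u_j\in B^+$ with $\Theta_B(u_j,0)=\chi(\Theta(j,0))$. The $u_j$ are the nonzero elements of $B_\sU$.
\item The elements $c(\vec m)$, for $\vec m\in M^k$, are nonzero and equivalent for~$\preceq$.
\item Let $D$ be a subalgebra of~$B$. If $u_j\preceq m$ holds in $D$ for some $m\in M\cap D$, then $u_j\in\pi(M\cap D)$. If $\vec m,\vec m'\in(M\cap D)^k$ and $c(\vec m')\preceq c(\vec m)$ holds in $D$, then the graph of $M$ has a path from $\vec m$ to $\vec m'$ with all vertices in $(M\cap D)^k$.
\item $M$ is a solution of $\Sigma$, and $\pi(M)$ contains every~$u_j$. In particular, $\card M\ge\card J$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $B$ is subdirectly irreducible, so it is flat by Lemma~\ref{L:si}. By Lemma~\ref{L:con}, $\chi$ induces an isomorphism from the poset \eqref{E:poset} onto $\Pi(B)$. Thus every element of $\Pi(B)$ lies in a four-element chain. By Lemma~\ref{L:levels}, a chain has at most one element of each sort, in the order of the sorts. Hence the four levels of \eqref{E:poset} correspond to the four sorts. This proves~(1). It also shows that the nonzero elements of sort $\sC$ are all equivalent, that $B_\sT$ has a single nonzero element $1$, and that $1\preceq x$ for all $x\in B^+$.

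For $x$ of sort $\sN$, $\sC$, or $\sT$, let $|x|$ be $t(c(x,\dots,x))$, $t(x)$, or $x$, respectively. In the generators, $|x|=1$ if and only if $x\ne0$. So $p(x)\le|x|$ holds identically, for every translation $p$ into~$\sT$. As $1\preceq x$ for all $x\in B^+$, it follows that $|x|=1$ is equivalent to $x\ne0$ in $B$ as well.

This gives a transfer principle. Let $s_1,\dots,s_r,s$ be terms of sorts among $\sN,\sC,\sT$, with $r\ge1$. Suppose that, in the generators, $s$ is nonzero whenever all the $s_i$ are. Then the same holds in $B$, because $|s_1|\wedge\dots\wedge|s_r|\le|s|$ is an identity.

An equality $x=y$ between nonzero elements says that $x\wedge y$ is nonzero. A relation $R(\vec w)$ says that $t_R(\vec w)$ is nonzero. So the following facts transfer from the generators to~$B$.
\begin{enumerate}
\item[(a)] The map $c$ is one-to-one on $M^k$, with nonzero values.
\item[(b)] If $e_\eps(y,\vec x,\vec x',\vec w)\ne0$, then this element is $c(\vec x')$, $y=c(\vec x)$, and $M\models\eps(\vec x,\vec x',\vec w)$.
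\item[(c)] If $M\models\eta(\vec w)$, then $a_\eta(\vec w)$ is nonzero and differs from every $c(\vec x)$.
\end{enumerate}
Statement (2) follows from~(a).

A translation from $\sN$ to $\sU$ consists of a translation within $\sN$, then $\pi$, then meets. This gives the first part of~(3). A basic translation within $\sC$ that moves a nonzero element to a different nonzero element comes from some $e_\eps$. By (a) and (b), every $y\preceq c(\vec m)$ of sort $\sC$ therefore has the form $c(\vec m')$, where $\vec m'$ is joined to $\vec m$ by a path made of parameters of the translation. This gives the second part of~(3).

All nonzero elements of sort $\sC$ are equivalent. So they all lie in $c(M^k)$, and the graph of $M$ is connected. By (c), no formula of $\cF$ is satisfied in~$M$. Finally, (3) with $D=B$ gives $u_j\in\pi(M)$.
\end{proof}

\begin{theorem}\label{T:W}
For every system $\Sigma$, we have $\max(\aleph_0,\crit(\cV_0;\cW_\Sigma))=\thr\Sigma$.
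\end{theorem}

\begin{proof}
Let $\kappa$ be infinite. The algebra $F_{\cV_0}(\kappa)$ has cardinality $\kappa$ and embeds in a power of $\bA(\{1,2\})$. If $\Sigma$ has a solution of size $\ge\kappa$, then $\crit(\cV_0;\cW_\Sigma)>\kappa$, by Proposition~\ref{P:lift} and Lemma~\ref{L:free}. Conversely, if $\crit(\cV_0;\cW_\Sigma)>\kappa$, then $\Conc\bA(\kappa)$ has a lifting in $\cW_\Sigma$. Proposition~\ref{P:extract} then gives a solution of size $\ge\kappa$.
\end{proof}

\section{Arithmetical varieties}\label{S:arith}

We adapt the construction by replacing semilattices with Boolean rings, not necessarily unital. In this section the sorts have the operations described below, and no flatness is assumed. We fix a system $\Sigma=(\tau,k,\cE,\cF)$ with an infinite solution.

\begin{definition}
For a nonempty set $J$, the algebra $\bA'(J)$ has five sorts $\sN,\sU,\sD,\sC,\sT$. The sort $\sU$ is the Boolean ring $[J]^{<\omega}$ of finite subsets of $J$, and the others are two-element Boolean rings. The additional operations are the constant $1$ of sort $\sN$, the scalar product $\sN\times\sU\to\sU$, and maps $\sN\to\sD$, $\sU\to\sD$, $\sD\to\sC$, $\sC\to\sT$ that send $0$ to $0$ and all other elements to~$1$. These algebras generate a variety~$\cV_1$.

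Let $M$ be a solution of $\Sigma$, and let $\pi\colon M\to[J]^{<\omega}$. The algebra $\bB'(M,J,\pi)$ has four sorts. The sort $\sN$ is $M\cup\{0\}$, with the constant $0$ and the ternary discriminator. The sorts $\sU,\sC,\sT$ are the Boolean rings $[J]^{<\omega}$, $\Pow(M^k)$, $\{0,1\}$. The additional operations are the following, with value $0$ in all the cases that are not listed.
\begin{itemize}
\item $r_R(\vec w)=w_0$ in sort $\sN$, if $\vec w$ is a tuple of $M$ and $M\models R(\vec w)$.
\item $\pi(x)$ in sort $\sU$, for $x\in M$.
\item $c(\vec x)=\{\vec x\}$ in sort $\sC$, for $\vec x\in M^k$.
\item $e_\eps(y,\vec x,\vec x',\vec w)=\{\vec x'\}$ in sort $\sC$, if $\vec x,\vec x',\vec w$ are tuples of $M$, $\vec x\in y$, and $M\models\eps(\vec x,\vec x',\vec w)$.
\item $\alpha\colon\sN\to\sC$ and $\beta\colon\sU\to\sC$ send nonzero elements to $M^k$.
\item $t\colon\sC\to\sT$ sends nonzero elements to~$1$.
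\end{itemize}
These algebras generate a variety $\cW'_\Sigma$.
\end{definition}

Both varieties have finite type. They are arithmetical, since each sort has a Pixley term. They are locally finite, since the $n$-generated subalgebras of the generators have bounded size. Indeed, in $\bB'(M,J,\pi)$ such a subalgebra has at most $n+1$ elements of sort $\sN$, and its rings of sorts $\sU$ and $\sC$ need at most $2n$ and $n+n^k+1$ generators. The case of $\bA'(J)$ is immediate.

Let $A$ be a subalgebra of $\prod_{i\in I}\bA'(J_i)$, with $I$ nonempty. We view all sorts except $\sU$ as rings of subsets of $I$, so that $I\in A_\sN\subseteq A_\sD\subseteq A_\sC\subseteq A_\sT$. The map $\sU\to\sD$ is the support, and $\supp u+\supp u'\subseteq\supp(u+u')$. Hence the congruences of $A$ correspond to the families $K$ of ring ideals, one in each sort, such that
\begin{equation}\label{E:ideals}
K_\sN\cdot A_\sU\subseteq K_\sU,\qquad\supp(K_\sU)\subseteq K_\sD,\qquad
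K_\sN\subseteq K_\sD\subseteq K_\sC\subseteq K_\sT.
\end{equation}

\begin{proposition}\label{P:lift2}
If $\Sigma$ has an infinite solution $M$ with $\card M\ge\card A_\sU$, then $\Con A\cong\Con B$ for some $B\in\cW'_\Sigma$.
\end{proposition}

\begin{proof}
Fix a surjection $\nu\colon M\to A_\sU$, and put $\pi_i(m)=\nu(m)_i$. We work in $\prod_i\bB'(M,J_i,\pi_i)$ and use the notation $s\otimes x$ as before. Put $B_\sU=A_\sU$ and $B_\sT=A_\sT$. Let $B_\sN$ be the Boolean power of $M\cup\{0\}$ by $A_\sN$, that is, the set of maps $I\to M\cup\{0\}$ with finite range and all fibres in $A_\sN$.

For $y\in\Pow(M^k)^I$, put $y[\vec m]=\{i\mid\vec m\in y_i\}$. Let $B_\sC$ consist of those $y$ such that all $y[\vec m]$ lie in $A_\sC$, and all but finitely many of them equal a single set $y[\infty]\in A_\sD$. Thus $B_\sC$ is additively generated by the $s\otimes M^k$ with $s\in A_\sD$ and the $s\otimes\{\vec m\}$ with $s\in A_\sC$.

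To evaluate an operation, cut $I$ into finitely many members of $A_\sN$ on which the arguments of sort $\sN$ are constant. On such a piece $s$, the operation $\pi$ takes a value $s\cdot\nu(m)$ or $0$, and $e_\eps$ takes a value $(s\cap y[\vec x])\otimes\{\vec x'\}$ or~$0$. Also $t(y)=\bigcup_{\vec m}y[\vec m]$, a union of finitely many distinct sets. The other operations are immediate, so $B$ is a subalgebra.

Given $K$ as in \eqref{E:ideals}, define an equivalence $\widehat K$ on $B$ as follows. In sort $\sN$, relate $x$ and $x'$ if $\{i\mid x_i\ne x'_i\}\in K_\sN$. In sorts $\sU$ and $\sT$, use the ideals $K_\sU$ and $K_\sT$. In sort $\sC$, use the ideal
\begin{equation}\label{E:Y}
Y=\{y\in B_\sC\mid y[\infty]\in K_\sD,\text{ and }y[\vec m]\in K_\sC\text{ for all }\vec m\}.
\end{equation}
Changing an argument of sort $\sN$ on a set $s\in K_\sN$ changes the value only on $s$, so by \eqref{E:ideals} the two values are related. Changing $u$ by an element of $K_\sU$ changes $\beta(u)$ by some $s\otimes M^k$ with $s\in K_\sD$. Changing $y$ by an element of $Y$ changes $t(y)$ by an element of $K_\sT$, and changes a value of $e_\eps$ by a finite sum of elements $s\otimes\{\vec m\}$ with $s\in K_\sC$. So $\widehat K$ is a congruence, and $K\mapsto\widehat K$ is an order-embedding.

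Conversely, let $\psi\in\Con B$. The congruences of a Boolean power of a set with the discriminator are given by the ideals of the Boolean algebra (cf.~\cite[Chapter~IV]{BS}). So $\psi$ is given on $B_\sN$ by an ideal $K_\sN$. It is given on the other sorts by ideals $K_\sU$, $Y$, and $K_\sT$. Put
\[
K_\sD=\{s\in A_\sD\mid s\otimes M^k\in Y\},\qquad K_\sC=\{s\in A_\sC\mid s\otimes\{\vec m\}\in Y\}.
\]
The second set does not depend on $\vec m$, by the operations $e_\eps$ and the connectivity of the graph of~$M$. Multiplication by $I\otimes\{\vec m\}$ shows that $y[\vec m]\in K_\sC$ for $y\in Y$; in particular $K_\sD\subseteq K_\sC$. If all $y[\vec m]$ lie in $K_\sC$, then so does $y[\infty]$, and $y$ differs from $y[\infty]\otimes M^k$ by an element of~$Y$. This proves~\eqref{E:Y}. The remaining conditions of \eqref{E:ideals} follow by applying $\pi$, $\alpha$, $\beta$, and~$t$. Hence $\psi=\widehat K$.
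\end{proof}

\begin{proposition}\label{P:extract2}
Let $\kappa$ be infinite. If $\Conc\bA'(\kappa)$ has a lifting $B\in\cW'_\Sigma$, then $\Sigma$ has a solution of size at least~$\kappa$.
\end{proposition}

\begin{proof}
Call \emph{node} of a bounded lattice an element, other than $0$ and $1$, that is comparable with all elements. The ideal lattice of a Boolean ring has no node. Indeed, if $0\ne a\in K$ and $b\notin K$, then $K$ is incomparable with the ideal generated by $b+ab$.

By \eqref{E:ideals}, $\Con B$ is the ordinal sum of a three-element chain, the lattice $\Pow(\kappa)$, and one more element. It has four nodes $\mu_1<\mu_2<\mu_3<\mu_4$. The intervals $[\mu_1,\mu_2]$ and $[\mu_4,1]$ have two elements, and $[\mu_3,\mu_4]\cong\Pow(\kappa)$.

As $B$ is subdirectly irreducible, J\'onsson's Lemma gives $B=G/\theta$, where $G$ is a subalgebra of an ultraproduct of generators. So $G$ satisfies the universal sentences true in the generators. Let $M=G_\sN\setminus\{0\}$, with the relations defined by $r_R(\vec w)\ne0$. We obtain the following facts.
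\begin{itemize}
\item $G_\sN$ carries the discriminator, and $G_\sT$ has at most two elements.
\item The maps $\alpha$, $\beta$, and $t$ send nonzero elements to nonzero elements.
\item No formula of $\cF$ is satisfied in~$M$.
\item The $c(\vec m)$, for $\vec m\in M^k$, are distinct atoms of $G_\sC$.
\item $e_\eps(y,\vec x,\vec x',\vec w)$ equals $c(\vec x')$ if $M\models\eps(\vec x,\vec x',\vec w)$ and $c(\vec x)\le y$, and equals $0$ otherwise.
\end{itemize}

Define congruences $0=\theta_0\le\theta_1\le\dots\le\theta_5=1$ of $G$ by collapsing successively $G_\sT$, the ideal $Z$ generated by $c(M^k)$, the whole of $G_\sC$, then $G_\sU$, and finally $G_\sN$. The first and last of the intervals $[\theta_{j-1},\theta_j]$ have at most two elements. The second is the lattice of all sets of connected components of the graph of~$M$. The third and fourth are the ideal lattices of $G_\sC/Z$ and of $G_\sU$. So all five are ideal lattices of Boolean rings.

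By distributivity, $[\theta\vee\theta_{j-1},\theta\vee\theta_j]$ is isomorphic to an upper interval of $[\theta_{j-1},\theta_j]$. It is therefore also the ideal lattice of a Boolean ring, and has no node. Hence each node of $\Con B=[\theta,1]$ is one of the $\theta\vee\theta_j$. Counting gives $\theta\vee\theta_j=\mu_j$ for $1\le j\le4$.

In particular $\theta_1\not\le\theta$. By the first two facts above, every nonzero congruence of $G$ contains $\theta_1$. So $\theta=0$ and $\theta_j=\mu_j$. Thus the graph of $M$ has exactly one component, and $M$ is a solution. Moreover $G_\sU\cong[\kappa]^{<\omega}$.

Collapsing $G_\sN$, $G_\sC$, $G_\sT$, and the ideal generated by $\pi(M)$ gives a congruence that is not contained in the node $\mu_4$. So it is the largest congruence. Hence the finite sets in $\pi(M)$ cover $\kappa$, and $\card M\ge\kappa$.
\end{proof}

The free algebras of $\cV_1$ embed in products of algebras $\bA'(J)$, and $\Conc\bA'(\kappa)$ has cardinality~$\kappa$. So the proof of Theorem~\ref{T:W} gives the following result.

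\begin{theorem}\label{T:W2}
If $\Sigma$ has an infinite solution, then $\crit(\cV_1;\cW'_\Sigma)=\thr\Sigma$.
\end{theorem}

\section{The possible values of critical points}

\begin{lemma}\label{L:sentence}
Let $\cV$ and $\cW$ be varieties of countable type, with $\cV$ nontrivial. There is a sentence $\varphi$ of $\Lo$ with $\thr\varphi=\max(\aleph_0,\crit(\cV;\cW))$. If the types are finite and the equational theories are recursively enumerable, then there is an $\omega$-sentence with this threshold.
\end{lemma}

\begin{proof}
The signature consists of the operations of $\cV$, a disjoint copy of those of $\cW$, unary symbols $X$ and $B$, and $(2m+2n)$-ary symbols $I_{m,n}$ for $m,n\ge1$. For a finite list $\vec a$ of pairs, write $\Theta(\vec a)$ for the congruence it generates. By Mal'cev's description of generated congruences, $\Theta(\vec a)\subseteq\Theta(\vec a')$ is expressed by a countable disjunction of existential formulas. The sentence $\varphi$ states the following.
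\begin{itemize}
\item The universe $F$ is an algebra of $\cV$, and $X$ is infinite.
\item Every element of $F$ is the value of a $\cV$-term on elements of~$X$. Distinct elements of $X$ satisfy no equation that fails to be an identity of~$\cV$.
\item $B$ is nonempty, is closed under the operations of $\cW$, and satisfies the identities of~$\cW$.
\item Through the $I_{m,n}$, every list of pairs of $F$ is related to some list of pairs of $B$, and conversely.
\item If $\vec a$ is related to $\vec b$ and $\vec a'$ to $\vec b'$, then $\Theta_F(\vec a)\subseteq\Theta_F(\vec a')$ if and only if $\Theta_B(\vec b)\subseteq\Theta_B(\vec b')$.
\end{itemize}
The last two conditions say that the $I_{m,n}$ define an isomorphism $\Conc F\to\Conc B$. By Lemma~\ref{L:free}, $\varphi$ has a model of infinite cardinality $\kappa$ if and only if $\crit(\cV;\cW)>\kappa$.

Under the additional assumptions, all conjunctions and disjunctions above range over arithmetical sets of formulas. So the relations describing the syntax of $\varphi$ are arithmetical, and Lemma~\ref{L:spec}(3) and (2) apply.
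\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:count} and~\ref{T:fin}]
In Theorem~\ref{T:count}, each of (2) and (3) implies (1), and (1) implies (4) by Lemma~\ref{L:sentence}. Assume~(4). By Lemma~\ref{L:spec}, $\kappa=\thr\Sigma$ for some system~$\Sigma$. Then (2) follows from Lemma~\ref{L:fg} and Theorem~\ref{T:W}, and (3) follows from Theorem~\ref{T:W2}.

In Theorem~\ref{T:fin}, (2) implies (1) because a finite algebra of finite type has a decidable equational theory. Lemma~\ref{L:sentence} shows that (1) implies~(3). If (3) holds, then Lemma~\ref{L:spec}(1) gives a finite system with threshold $\kappa$, and (2) follows as before.
\end{proof}

We denote by $\CK$ the least nonrecursive ordinal.

\begin{corollary}\label{C:bounds}
The following statements hold.
\begin{enumerate}
\item A critical point between varieties of countable type is less than $\beth_{\omega_1}$ or equal to~$\infty$. For $1\le\alpha<\omega_1$, both $\aleph_\alpha$ and $\beth_\alpha^+$ satisfy the conditions of Theorem~\textup{\ref{T:count}}.
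\item A critical point between finitely generated varieties of finite type is less than $\beth_{\CK}$ or equal to~$\infty$. For $1\le\alpha<\CK$, both $\aleph_\alpha$ and $\beth_\alpha^+$ are such critical points.
\end{enumerate}
In particular, both upper bounds are optimal.
\end{corollary}

\begin{proof}
We use two known facts on Hanf numbers. A sentence of $\Lo$ that has a model of size $\ge\beth_\alpha$ for each $\alpha<\omega_1$ has arbitrarily large models (cf.~\cite{Mo,Ke}). For an $\omega$-sentence, it suffices to assume this for each $\alpha<\CK$ (cf.~\cite{BK} and \cite[Chapter~VII]{Ba}). With Lemma~\ref{L:sentence}, these give the upper bounds.

For the lower bounds we recall the classical examples, as specifications. Let $\fN$ carry a well-ordering of type $\alpha$ of a subset of $\omega$, recursive if $\alpha<\CK$. The models $M$ will have a function $\rho\colon M\to\alpha$. Put $M_\beta=\Nat\cup\{x\mid\rho(x)<\beta\}$.

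For $\aleph_\alpha$, require that $M$ be linearly ordered, that each set $\{y\mid y\le x\}$ inject into $M_{\rho(x)}$, and that $M$ inject into $M_\beta$ for some $\beta<\alpha$. By induction, $\card M_\beta\le\aleph_\beta$, so $\card M<\aleph_\alpha$. For each $\beta<\alpha$ there is a model on $\omega_\beta$, with $\Nat=\omega$ and $\aleph_{\rho(x)}=\aleph_0+\card x$. So the threshold is $\aleph_\alpha$.

For $\beth_\alpha^+$, require a binary relation $\in$ such that, for each $\beta$, distinct elements of $\rho^{-1}(\beta)$ have distinct sets of members in~$M_\beta$. By induction, $\card M_\beta\le\beth_\beta$, so $\card M\le\beth_\alpha$. Equality holds for the cumulative level $V_{\omega+\alpha}$, with $\Nat=V_\omega$ and $\rho(x)$ the least $\beta$ such that $x\subseteq V_{\omega+\beta}$. So the threshold is $\beth_\alpha^+$.

These specifications are expressible in $\Lo$. For recursive $\alpha$, Lemma~\ref{L:spec}(2) turns them into $\omega$-sentences.
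\end{proof}

\begin{corollary}
It is undecidable whether $\Conc\cV_0\subseteq\Conc\Var G$, for a finite algebra $G$ of finite type.
\end{corollary}

\begin{proof}
Given a relational first-order sentence $\sigma$, apply Lemma~\ref{L:normal} with $\cF_0=\emptyset$ and with $E$ a new binary symbol required to hold everywhere. The system $\Sigma$, and a finite algebra generating $\cW_\Sigma$, are obtained effectively. By Theorem~\ref{T:W} and the L\"owenheim--Skolem Theorem, the containment holds if and only if $\sigma$ has an infinite model. The latter property is undecidable.
\end{proof}

\section{Two unliftable diagrams}\label{S:diag}

In this section we prove Theorem~\ref{T:sharp}. Fix $d\ge1$ and put $n=d-1$. Let $\sigma$ be a first-order sentence, with a relation symbol for each notion named below, stating the following about a structure~$M$.
\begin{enumerate}
\item[(S1)] There is a distinguished element~$o$. For each $\vec a\in M^n$ there is a linearly ordered subset $H_{\vec a}$ of $M$, with least element $o$, in which every element has an immediate successor.
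\item[(S2)] For $r\in\{1,2\}$, any $n+r$ distinct elements can be listed as $\vec a,\vec b$, where $\vec a$ has length $n$ and the $r$ entries of $\vec b$ lie in $H_{\vec a}$.
\item[(S3)] Call $(\vec a,x,z)\in M^{n+2}$ \emph{inner} if $x=z\in H_{\vec a}\setminus\{o\}$, and \emph{outer} otherwise. The relation $E$ joins any two outer tuples, and joins $(\vec a,x,x)$ to $(\vec a,y,y)$ if $y$ is the immediate successor of $x$ in $H_{\vec a}$. It has no other edges.
\end{enumerate}
The graph $E$ is connected if and only if every $H_{\vec a}$ has order type~$\omega$. In that case:
\begin{equation}\label{E:visit}
\parbox{0.8\textwidth}{if $x<y$ in $H_{\vec a}$, then every $E$-path from an outer tuple to $(\vec a,y,y)$ visits $(\vec a,x,x)$.}
\end{equation}
Let $\Sigma$ be the finite system given by Lemma~\ref{L:normal} with $\cF_0=\emptyset$, and put $\cW=\cW_\Sigma$. This variety is finitely generated and has finite type. The next lemma is Kuratowski's argument~\cite{Ku}.

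\begin{lemma}\label{L:kur}
We have $\thr\Sigma=\aleph_{n+1}$. Hence $\crit(\cV_0;\cW)=\aleph_d$.
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that a set $X$ of size at most $\aleph_n$ has countable subsets $H_{\vec a}$, for $\vec a\in X^n$, with the following property. Every finite subset with at least $n$ elements can be listed as $\vec a,\vec b$ with all entries of $\vec b$ in $H_{\vec a}$. For $n=0$ take $X$ itself. For $n>0$, well-order $X$ in type at most $\omega_n$. For each $a_0$, define the sets $H_{(a_0,\vec a')}$ by applying the induction hypothesis to $\{x\mid x<a_0\}$, and take the empty set if $\vec a'$ does not lie there. A finite subset is then listed starting with its largest element.

Take $X=\omega_n$, enlarge each $H_{\vec a}$ to a countably infinite set containing $o=0$, and order it in type $\omega$ starting with~$o$. This gives a solution of size $\aleph_n$.

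Suppose that $M$ is a solution of size at least $\aleph_{n+1}$. Choose $X_0\subseteq\dots\subseteq X_n\subseteq X_{n+1}=M$ with $\card X_i=\aleph_i$ for $i\le n$. By descending induction on $i\le n$, put $Y_i=X_i\cup\{x_{i+1},\dots,x_n\}$, and choose $x_i\in X_{i+1}$ outside $Y_i$ and outside every $H_{\vec a}$ with $\vec a\in Y_i^n$. This is possible since only $\aleph_i$ elements are excluded. As $x_j\in Y_i$ for all $j\ne i$, these elements contradict (S2) with $r=1$.

The last statement follows from Theorem~\ref{T:W}.
\end{proof}

For integers $h,l\ge1$, the lattice $P=\{0,\dots,l\}^h$ has order-dimension~$h$. Denote its top by $\top$ and its unit vectors by $\mathbf e_1,\dots,\mathbf e_h$. For $p\in P$, put
\[
J_p=\{i\mid1\le i\le h,\ p_i>0\}\cup\{h+1,h+2\},\qquad A_p=\bA(J_p).
\]
With the inclusion maps, these algebras form a diagram $\vec A^{h,l}$ of finite algebras of~$\cV_0$. Let $f_p\colon\Conc A_p\to\Conc A_\top$ be the induced map. By Lemma~\ref{L:con} and \eqref{E:poset}, $f_p$ is an order-embedding. Its range contains the largest congruence, and it contains $\Theta(j,0)$ if and only if $j\in J_p$.

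\begin{lemma}\label{L:nolift}
The diagram $\Conc\circ\vec A^{d,1}$ has no lifting in~$\cW$.
\end{lemma}

\begin{proof}
Let $(B_p)_{p\in P}$ be a lifting. Its maps are embeddings, because the maps of $\Conc\circ\vec A^{d,1}$ are one-to-one. So we regard each $B_p$ as a subalgebra of $B_\top$.

Proposition~\ref{P:extract} gives solutions $M_p$, which are substructures of $M=M_\top$. Each has at least two elements, so it satisfies $\sigma$. Let $u_j$ be the elements given by that proposition in $B_\top$. By naturality, $u_j\in B_p$ if and only if $j\in J_p$.

For $1\le i\le d$, choose $m_i\in M_{\mathbf e_i}$ with $\pi(m_i)=u_i$. These are $n+1$ distinct elements. By (S2), some $m_j$ belongs to $H_{\vec a}$, where $\vec a$ lists the others. Let $q\in P$ have coordinate $0$ at $j$ and $1$ elsewhere. Then $\vec a$ lies in~$M_q$. As $M_q$ satisfies (S1) and is a substructure of $M$, it contains $o$ and is closed under the successor function of $H_{\vec a}$. Since $H_{\vec a}$ has type $\omega$, it is contained in $M_q$. So $u_j=\pi(m_j)\in B_q$, although $j\notin J_q$, a contradiction.
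\end{proof}

For the last lemma we distinguish a many-sorted algebra $R$ from the ordinary algebra $R^\#$. We recall what we need from the definition of a partial lifting \cite[Definition~6.14]{G3}. A partial lifting of $\Conc\circ\vec A^{h,l}$ in $\cW$ provides:
\begin{itemize}
\item partial algebras $B_p^*\subseteq B_p$ and maps $\delta_p\colon B_p^2\to\Conc A_p$, for $p\in P$;
\item morphisms of partial algebras $g_{p,q}\colon B_p\to B_q$ that form a diagram;
\item an algebra $R^\#\in\cW$ containing $B_\top$ as a partial subalgebra, with an identification of $\Conc R$ and $\Conc A_\top$.
\end{itemize}
With $g_p=g_{p,\top}$, they have the following properties.
\begin{enumerate}
\item[(L1)] $\Theta_{R^\#}(g_p(x),g_p(y))=f_p(\delta_p(x,y))$ for all $x,y\in B_p$.
\item[(L2)] (Distance-generated.) The $\delta_p(x,y)$, for $x,y\in B_p^*$, join-generate $\Conc A_p$.
\item[(L3)] (Strong.) If $p<q$, then every basic operation with arguments in $g_{p,q}(B_p)$ is defined in $B_q^*$.
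\item[(L4)] (Congruence-tractable.) If $x,y,x',y'\in B_p^*$ and $\delta_p(x,y)\le\delta_p(x',y')$, then a Mal'cev chain witnessing this is defined in~$B_p$. Hence, in the subalgebra of $R^\#$ generated by $g_p(B_p)$, the pair $(g_p(x),g_p(y))$ lies in the congruence generated by $(g_p(x'),g_p(y'))$.
\end{enumerate}

\begin{lemma}\label{L:nopartial}
The diagram $\Conc\circ\vec A^{d+1,4}$ has no partial lifting in~$\cW$.
\end{lemma}

\begin{proof}
Put $h=d+1=n+2$, and assume that there is a partial lifting. By Proposition~\ref{P:extract}, $R$ is flat and provides a solution $M$ and elements~$u_j$. The structure $M$ satisfies $\sigma$.

Let $X_p\subseteq R$ be the set of all coordinates of elements of $g_p(B_p)$. These sets increase with~$p$. Let $D_p$ be the subalgebra of $R$ generated by $X_p$, and put
\[
X_p^*=\{x\in R\mid\iota(x)\in g_p(B_p^*)\}\subseteq X_p.
\]
We establish four facts.

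(a) \emph{If $p<q$, then $X_q^*$ contains $X_p$, and contains the value of every basic operation of $R$ with arguments in~$X_p$.} Apply (L3) to the operations $f^\#$, and note that $x=x\wedge x$. In particular, $0\in X_q^*$ for all $q\ne0$.

(b) \emph{Let $q\ne0$, and let $x,y\in X_q^*$ be nonzero. If $x\preceq y$ in $R$, then $x\preceq y$ in~$D_q$.} We have $\Theta_R(x,0)\le\Theta_R(y,0)$. By (L1), and because $f_q$ is an order-embedding, the corresponding inequality holds for $\delta_q$. Now apply (L4), and Lemma~\ref{L:con} in~$D_q$.

(c) \emph{The set $X_q$ meets $M$, and contains $u_j$ for all $j\in J_q$. If $q\ne0$ and $u_j\in X_q^*$, then $j\in J_q$.} By (L1), (L2), and flatness, every element of the range of $f_q$ is a join of congruences $\Theta_R(x,0)$ with $x\in X_q$. The largest congruence and the $\Theta_R(u_j,0)$ are join-irreducible, so the first assertion follows from Proposition~\ref{P:extract}(1). For the second, $\Theta_R(u_j,0)$ lies in the range of $f_q$, by~(L1).

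(d) \emph{$M\cap D_q\subseteq X_q$.} Indeed, each operation of $R$ with values in $\sN$ returns $0$ or one of its arguments.

Let $1\le i\le h$ and $j\in\{i,h+1\}$. By (c) and (a), $X^*_{2\mathbf e_i}$ contains $u_j$ and an element of~$M$. By (b), Proposition~\ref{P:extract}(3), and (d), we get $u_j\in\pi(M\cap X_{2\mathbf e_i})$. So we can choose
\[
m_i,m'_i\in M\cap X_{2\mathbf e_i}\quad\text{with}\quad\pi(m_i)=u_i\ \text{ and }\ \pi(m'_i)=u_{h+1}.
\]

The elements $m_1,\dots,m_h$ are distinct. By (S2) with $r=2$, there are indices $j\ne i$ such that $m_j<m_i$ in $H_{\vec a}$, where $\vec a$ lists the other $n$ elements. For $2\le s\le4$, let $q_s\in P$ have coordinate $0$ at $j$ and $s$ elsewhere. Consider the $k$-tuples
\[
\vec x=(\vec a,m_i,m_i,\dots,m_i),\qquad\vec x'=(\vec a,m_i,m'_i,\dots,m'_i),
\]
where $k\ge n+2$ is the integer of the system~$\Sigma$. Their entries lie in $X_{q_2}$. By (a), both $c(\vec x)$ and $c(\vec x')$ lie in $X^*_{q_3}$. They are nonzero and equivalent in $R$, by Proposition~\ref{P:extract}(2). So by (b) and Proposition~\ref{P:extract}(3), there is a path from $\vec x'$ to $\vec x$ with all entries in $M\cap D_{q_3}$.

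By Lemma~\ref{L:normal}(2), the first $n+2$ coordinates of this path give an $E$-path, possibly with repeated vertices, from the outer tuple $(\vec a,m_i,m'_i)$ to $(\vec a,m_i,m_i)$. By \eqref{E:visit}, it visits $(\vec a,m_j,m_j)$. Hence $m_j\in X_{q_3}$ by (d), and $u_j=\pi(m_j)\in X^*_{q_4}$ by~(a). Then (c) gives $j\in J_{q_4}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Statement (1) is Lemma~\ref{L:kur}, and (2) is Lemma~\ref{L:nopartial}. The diagram $\Conc\circ\vec A^{d,1}$ has no lifting in $\cW$, by Lemma~\ref{L:nolift}. It has a partial lifting, since otherwise Theorem~\ref{T:G} would give $\crit(\cV_0;\cW)\le\aleph_{d-1}$. This proves~(3).
\end{proof}

\end{document}
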